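\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[1]{\langle #1\rangle}
\renewcommand{\tilde}{\widetilde}

\title{Sketching Arbitrary Convex Losses in Small Dimensions,\\ with and without Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an average of convex Lipschitz functions of $d$ variables, we want a small summary that determines it up to error $\eps$ on the whole unit ball. For constant $d$, tight bounds were known for losses built from a single hyperplane, such as those of $\ell_1$-regression and support vector machines (SVMs).

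We show that convexity alone gives the same bound. Every such average has a coreset of size $Cd\,\eps^{-\frac{2d}{d+3}}$, where $C$ is an absolute constant. This is optimal for every constant $d$, and also for $d\ge C\log(1/\eps)$. The same argument sparsifies any sum of seminorms in constant dimension to $O(\eps^{-\frac{2(d-1)}{d+2}})$ terms, which extends the theorem of Matou\v{s}ek and Siegel from sums of segments to sums of arbitrary symmetric convex bodies.

We also determine the one-pass streaming complexity for every constant $d$. It is $\tilde\Theta(\eps^{-\frac{2d}{d+3}})$ bits if losses are only inserted. If they can also be deleted, it is unchanged for $d\le3$ but rises to $\tilde\Theta(\eps^{-\frac{2(d-1)}{d+1}})$ for $d\ge4$. In both models the SVM loss is a hardest convex loss.
\end{abstract}

\section{Introduction}

Many objectives in regression, classification and stochastic programming are averages of convex functions, one for each data point. This paper asks how far such an average can be compressed if its value must remain available for every choice of the parameters.

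\begin{definition}
Let $B$ be the unit ball of a norm on $\R^d$. A \emph{loss} is a convex function $f:B\to\R$ that is $1$-Lipschitz in this norm. For losses $f_1,\dots,f_n$ and $u\in\R^n$, write $F_u=\sum_iu_if_i$. In the \emph{convex loss sketch problem} we are given $u\ge0$ and must build a data structure $Q$ such that, with probability at least $2/3$,
\[
|Q(x)-F_u(x)|\le\eps\norm{u}_1\qquad\text{for all }x\in B.
\]
An \emph{$\eps$-coreset} of a probability vector $u$ is a probability vector $w$, supported within the support of $u$, with $\sup_B|F_w-F_u|\le\eps$. Its size is its number of nonzero entries.
\end{definition}

Random sampling gives a coreset of size $O(d/\eps^2)$. In constant dimension, smaller summaries have long been known for the functions $|\inner{a,x}|$, where the problem is to approximate a zonoid by a sum of few segments. Bourgain, Lindenstrauss and Milman~\cite{BLM89} proved that $\Omega(\eps^{-2(d-1)/(d+2)})$ segments may be needed in $\R^d$. The matching upper bound came from the work of Bourgain and Lindenstrauss~\cite{BL88} and Matou\v{s}ek~\cite{Mat96}, and Siegel~\cite{Sie23} removed the last logarithms. Li, Lin and Woodruff~\cite{LLW23} showed that the same exponent governs arbitrary data structures and insertion-only streams. From this they obtained the tight bound $\tilde\Theta(\eps^{-2d/(d+3)})$ for the SVM point query problem of Andoni et al.~\cite{ABL20}. The two exponents agree once one notes that homogeneity removes a variable. The powers $|\inner{a,x}|^p$ are treated in~\cite{LLW23,Sie23} for integer $p$, and by Li~\cite{Li26} for real $p\ge1$.

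In all of these results each summand is smooth away from one hyperplane. For $p=1$, the proofs use this through partition or packing theorems for halfspaces. A general convex loss has no such structure. It may be a multiclass hinge loss, the largest eigenvalue of a matrix pencil, or the value of a linear program, and it may have any number of curved ridges. Recent work sparsifies sums of arbitrary norms to $\tilde O(d/\eps^2)$ terms~\cite{JLLS23} and sums of segments to $O(d/\eps^2)$ terms~\cite{RR26}, but these bounds are quadratic in $1/\eps$. We answer two questions. Does the exponent $2d/(d+3)$ come from the hyperplanes or from convexity? Can it still be achieved when data points may be deleted?

The letter $C$ denotes absolute constants. Except in statements that display the dependence on $d$, we regard $d$ as a constant, on which $O(\cdot)$ and $\Omega(\cdot)$ may depend.

\subsection{Our Results}

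Table~\ref{tab} collects the bounds. Our main theorem says that no structure beyond convexity is needed.

\begin{theorem}\label{thm:main}
For every $d\ge1$, every norm on $\R^d$ and every $\eps\in(0,1)$, every weighted average of losses has an $\eps$-coreset of size at most $Cd\,\eps^{-\frac{2d}{d+3}}$. For a fixed norm in constant dimension, it can be found in polynomial time from values and subgradients of the losses.
\end{theorem}

The size is optimal up to a constant factor both for constant $d$ and for $d\ge C\log(1/\eps)$. For homogeneous functions we obtain multiplicative error.

\begin{theorem}\label{thm:norms}
Let $d\ge2$ and $\eps\in(0,1)$. For any seminorms $\nu_1,\dots,\nu_n$ on $\R^d$ there are weights $w_i\ge0$, at most $Cd^3\eps^{-\frac{2(d-1)}{d+2}}$ of them nonzero, such that $\sum_iw_i\nu_i(x)=(1\pm\eps)\sum_i\nu_i(x)$ for all $x$.
\end{theorem}

Seminorms are the support functions of symmetric compact convex sets. Thus, in constant dimension, no Minkowski sum of such sets is harder to sparsify than the worst sum of segments. We have not tried to optimize the factor $d^3$.

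Theorem~\ref{thm:main} carries over to insertion-only streams. With deletions, the answer changes at $d=4$.

\begin{theorem}[Informal]\label{thm:stream}
The worst-case one-pass space complexity of the convex loss sketch problem is $\tilde\Theta(\eps^{-\frac{2d}{d+3}})$ bits with insertions only. With insertions and deletions it is $\tilde\Theta(\eps^{-\beta_d})$ bits, where
\[
\beta_d=\max\Big\{\frac{2d}{d+3},\ \frac{2(d-1)}{d+1}\Big\}.
\]
\end{theorem}

The lower bound for deletions uses only hinge losses, streams of length $\mathrm{poly}(1/\eps)$, and multiplicities that never become negative. It therefore also settles SVM point queries with deletions. It further shows that the streaming bound of~\cite{LLW23} for the $\ell_1$-subspace sketch cannot be attained with deletions when the matrix has five or more columns.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|ll|ll|}
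\hline
\textbf{Problem}&\multicolumn{2}{c|}{\textbf{Lower Bound}}&\multicolumn{2}{c|}{\textbf{Upper Bound}}\\\hline
Coreset&$\Omega(\eps^{-\frac{2d}{d+3}})$&Theorem~\ref{thm:lb}&$O(\eps^{-\frac{2d}{d+3}})$&Theorem~\ref{thm:main}\\
Coreset, $d\ge C\log(1/\eps)$&$\Omega(d/\eps^2)$&Theorem~\ref{thm:lbhigh}&$O(d/\eps^2)$&Theorem~\ref{thm:main}\\
Sum of seminorms&$\Omega(\eps^{-\frac{2(d-1)}{d+2}})$&\cite{BLM89}&$O(\eps^{-\frac{2(d-1)}{d+2}})$&Theorem~\ref{thm:norms}\\\hline
Insertions only&$\Omega(\eps^{-\frac{2d}{d+3}})$&\cite{LLW23}&$\tilde O(\eps^{-\frac{2d}{d+3}})$&Theorem~\ref{thm:insert}\\
Insertions and deletions&$\Omega(\eps^{-\beta_d})$&Theorems~\ref{thm:lb}, \ref{thm:dellb}&$\tilde O(\eps^{-\beta_d})$&Theorem~\ref{thm:delub}\\\hline
\end{tabular}
\caption{Bounds for arbitrary convex summands. The first three rows count summands and the last two count bits.}\label{tab}
\end{table}

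\subsection{Our Techniques}

\subsubsection{Upper Bound}
As in~\cite{Mat96,Sie23}, we repeatedly remove a constant fraction of the summands, using a partial coloring that respects a hierarchy of nets. The use of local Taylor approximations along these nets follows Siegel. In those papers two queries are close if they are near each other and few input hyperplanes separate them. We need a notion of closeness that makes sense without hyperplanes.

Call $x$ and $y$ $h$-close if they are within distance $h$ and the gradients of the \emph{average} loss at $x$ and $y$ are also within distance $h$. Although this refers to $2d$ coordinates, the gradient is a monotone map, so there is a net of size $(C/h)^d$. This observation goes back to Minty~\cite{Min62}, and it underlies the polytope approximations of Dudley~\cite{Dud74} and Bronshtein and Ivanov~\cite{BI75}. Related coverings with constants of the form $C^d$ appear in~\cite{NNR20,AFM23}.

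The main point is that this net, defined from the average alone, controls all the summands together. Replace each $f_i$ by its tangent plane at a nearby net point. Each error is at most $2h$. By convexity all errors have the same sign, so the sum of their absolute values is $n$ times the error of the average, which is at most $nh^2$. The error vector thus has Euclidean norm $O(\sqrt n\,h^{3/2})$. Partial coloring cancels everything above the scale $h\approx n^{-1/d}$, and this gives the exponent.

\subsubsection{Streams with Deletions}
The net depends on the final data, so it cannot be prepared while deletions are still to come. Our algorithm uses a fixed dyadic grid instead. It draws a sample of the surviving losses and corrects the sampling error at each scale with a CountSketch.

For the lower bound we insert many hinge losses. We then delete almost all of them, except those whose ridge passes near a random query and a random background set of comparable size. We show that any low-dimensional linear sketch misses some perturbation of the survivors that changes the answer.

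To pass from linear sketches to all algorithms, we split the stream into many independent blocks and condition on the memory states between them. This device is taken from Hosseini, Lovett and Yaroslavtsev~\cite{HLY19}; see~\cite{LNW14,JLY26} for general reductions to linear sketches. The version that we need has a short proof, which we include.

\section{Preliminaries}

\paragraph{Notation}
We write $\norm{\cdot}$ for the norm with unit ball $B$, and $\norm{\cdot}_*$ for the dual norm, with unit ball $B^\circ$. The Euclidean unit ball is $B_2$, and $t_+=\max\{t,0\}$. A loss extends to a convex $1$-Lipschitz function on $\R^d$, so it has a subgradient in $B^\circ$ at every point of $B$. A set is \emph{$h$-separated} if all its pairwise distances exceed $h$.

\paragraph{Streams}
Whenever we count bits, we take $B=[-1,1]^d$ and fix a list of possible losses $f_1,\dots,f_n$ with $|f_i|\le1$, which the algorithm can evaluate. A stream consists of at most $L$ updates $u_i\gets u_i\pm1$, starting from $u=0$ and keeping $u\ge0$. Space is the number of bits retained between updates. In streaming bounds, $\tilde O(\cdot)$ hides powers of $\log(nL/\eps)$.

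We use two standard tools. An \emph{$\ell_1$-sampler}~\cite{JW18} takes $\tilde O(1)$ bits and returns an index whose distribution is $u/\norm{u}_1$, up to any prescribed inverse polynomial in total variation. A \emph{CountSketch}~\cite{CCF02} of a vector $v$ of length $\mathrm{poly}(m)$ consists of $O(m\log m)$ random signed sums of its entries, with a seed of polylogarithmic length. With probability $1-1/\mathrm{poly}(m)$ it recovers every entry up to error $\norm{v}_2/\sqrt m$.

\paragraph{Partial Coloring}
The following lemma is due to Lovett and Meka. The deterministic algorithm, in real arithmetic, is due to Levy, Ramadas and Rothvoss.

\begin{lemma}[\cite{LM15,LRR17}]\label{lem:LM}
There are absolute constants $c_0\in(0,1)$ and $C_0$ with the following property. Let $v_1,\dots,v_M\in\R^n$ be unit vectors and let $\lambda_j\ge0$ satisfy $\sum_je^{-\lambda_j^2/16}\le c_0n$. Then one can find in polynomial time an $s\in[-1,1]^n$ with at least $n/2$ entries in $\{-1,1\}$ and with $|\inner{s,v_j}|\le C_0\lambda_j$ for all $j$.
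\end{lemma}

\paragraph{Milman's Ellipsoid}
The next result is needed only for the dependence on $d$ when the norm is not Euclidean.

\begin{lemma}[{\cite{Mil86}, see \cite[Chapter 7]{Pis89}}]\label{lem:milman}
Every symmetric convex body in $\R^d$ has an invertible linear image $B$ with the following property. Each of $B$ and $B^\circ$ is covered by $C^d$ translates of $B_2$, and $B_2$ is covered by $C^d$ translates of $B$ and by $C^d$ translates of $B^\circ$.
\end{lemma}

\section{Convex Loss Sketch Lower Bound}\label{sec:lb}

For constant $d$, the lower bound of this section is essentially known~\cite{BLM89,LLW23}. We prove it for an explicit family of hinge losses, because the same family and the same Fourier estimate will be used for deletions.

Let $B=[-1,1]^d$, write $x=(x',x_d)$, and let $k$ be a large integer. Put
\[
P=\{0,\dots,k-1\}^{d-1}\times\{-2dk,\dots,2dk\},\qquad N=|P|=\Theta(k^d).
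\]
For $p=(a,b)\in P$, and also for $b=\pm(2dk+1)$, define
\begin{equation}\label{eq:hinge}
t_p(x)=4dk\,x_d-\inner{a,x'}-b,\qquad f_p(x)=\frac{(t_p(x))_+}{8dk}.
\end{equation}
These are losses bounded by $1$. For $z\in\R^P$ let $S_z(\lambda)=\sum_a|\sum_bz_{a,b}e^{2\pi ib\lambda}|^2$. This function has period $1$, and its integral over a period is $\norm{z}_2^2$.

\begin{lemma}\label{lem:fourier}
Let $\phi:\R\to\R$ be continuous with compact support, and let $\hat\phi(\lambda)=\int\phi(t)e^{-2\pi i\lambda t}dt$. Then
\[
k\int_{[0,1]^{d-1}\times\R}\Big|\sum_pz_p\phi(t_p(x))\Big|^2dx
=\frac1{4d}\int_\R|\hat\phi(\lambda)|^2\,\omega(\lambda)\,S_z(\lambda)\,d\lambda
\]
for a function $\omega$ with $(\lfloor|\lambda|\rfloor/|\lambda|)^{d-1}\le\omega(\lambda)\le(\lceil|\lambda|\rceil/|\lambda|)^{d-1}$.
\end{lemma}

\begin{proof}
By Plancherel's identity in $x_d$, the left side equals
\[
\frac1{4d}\int_\R|\hat\phi(\lambda)|^2\int_{[0,1]^{d-1}}\Big|\sum_{a,b}z_{a,b}e^{2\pi ib\lambda}e^{2\pi i\inner{a,\lambda x'}}\Big|^2dx'\,d\lambda .
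\]
Substitute $y=\lambda x'$. The inner integrand has period $1$ in each coordinate of $y$, with mean $S_z(\lambda)$, and it is averaged over a cube of side $|\lambda|$. Compare this cube with cubes of sides $\lfloor|\lambda|\rfloor$ and $\lceil|\lambda|\rceil$.
\end{proof}

\begin{theorem}\label{thm:lb}
For constant $d$, there are averages of hinge losses for which every $\eps$-coreset has size $\Omega(\eps^{-\frac{2d}{d+3}})$. Any sketch for such averages needs $\Omega(\eps^{-\frac{2d}{d+3}})$ bits.
\end{theorem}

\begin{proof}
Take $\phi(t)=(\frac14-|t|)_+=(t+\frac14)_+-2t_++(t-\frac14)_+$. Its transform $\hat\phi(\lambda)=\sin^2(\pi\lambda/4)/(\pi\lambda)^2$ is bounded below on $[1,2]$, so the quantity in Lemma~\ref{lem:fourier} is $\Omega(\norm{z}_2^2)$. The sum $\sum_pz_p\phi(t_p(x))$ vanishes for $|x_d|>7/8$, and it is $8dk$ times a second difference of $F_z$ with step $1/(16dk)$. Hence the same quantity is $O(k^3\sup_B|F_z|^2)$, and
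\[
\sup_B|F_z|=\Omega(k^{-3/2}\norm{z}_2).
\]
If $u$ is uniform on $P$ and $w$ has at most $N/2$ nonzero entries, then $\norm{u-w}_2=\Omega(N^{-1/2})$, so the error is $\Omega(k^{-(d+3)/2})$. By a greedy choice there are also $2^{\Omega(N)}$ subsets of $P$ of size $\lfloor N/2\rfloor$ whose symmetric differences have size at least $N/10$. The corresponding averages are $\Omega(k^{-(d+3)/2})$ apart. Take $k$ to be a small multiple of $\eps^{-2/(d+3)}$. Then $w$ is not an $\eps$-coreset, and a sketch identifies the subset with probability $2/3$, which takes $\Omega(N)$ bits.
\end{proof}

In large dimension we use losses that can be prescribed independently at exponentially many points, a construction due to Feldman~\cite{Fel16}.

\begin{theorem}\label{thm:lbhigh}
If $\eps\le1/20$ and $d\ge C\log(1/\eps)$, then some average of losses on $[-1,1]^d$ has no $\eps$-coreset of size less than $d/(C\eps^2)$.
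\end{theorem}

\begin{proof}
Let $q=\lfloor d/40\rfloor$ and $\ell=\lfloor1/(200\eps^2)\rfloor$, and let $\mathcal R$ be a $4$-wise independent sample space of $O(\ell^2)$ vectors in $\{\pm1\}^\ell$. A greedy choice gives $e^{d/8}$ vertices of the cube with pairwise inner products at most $d/2$. Assign a distinct one, $v_{s,r}$, to each $(s,r)\in\{\pm1\}^q\times\mathcal R$. For $i\le q$ and $j\le\ell$ let
\[
f_{ij}(x)=\max_{(s,r):\,s_ir_j=1}\big(\inner{v_{s,r},x}/d-1/2\big)_+ ,
\qquad\text{so that}\qquad f_{ij}(v_{s,r})=\frac{1+s_ir_j}4 .
\]
Let $u$ be uniform, let $w$ be a probability vector with at most $q\ell/2$ nonzero entries, and let $z=u-w$ have rows $z_i\in\R^\ell$. The entries of $z$ sum to zero, and the fourth moment gives $\E_r|\inner{z_i,r}|\ge\norm{z_i}_2/\sqrt3$. Choosing the best $s$ for each $r$,
\[
\sup_B|F_z|\ge\frac14\sum_i\E_r|\inner{z_i,r}|\ge\frac{\norm{z}_1}{4\sqrt{3\ell}}\ge\frac1{8\sqrt{3\ell}}>\eps.\qedhere
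\]
\end{proof}

\section{Convex Loss Sketch Upper Bound}

No constant in this section depends on $d$ or on the norm. Let $f_1,\dots,f_n$ be losses, and fix subgradients $g_i(x)\in B^\circ$ for all $i$ and all $x\in B$. Define
\[
G(x)=\frac1n\sum_ig_i(x),\qquad
\rho(x,y)=\max\big\{\norm{x-y},\ \norm{G(x)-G(y)}_*\big\}.
\]
Then $\rho$ is a metric on $B$, and $\inner{G(x)-G(y),x-y}\ge0$ by convexity.

\begin{lemma}\label{lem:packing}
There is an absolute constant $C_1\ge1$ such that, for $0<h\le1$, every $h$-separated subset of $(B,\rho)$ has at most $(C_1/h)^d$ points.
\end{lemma}

\begin{proof}
Apply an invertible linear map to $B$ and its inverse transpose to the gradients, so that the conclusion of Lemma~\ref{lem:milman} holds. The points $x+G(x)$ lie in $B+B^\circ$. This set is covered by $C^{2d}$ Euclidean balls of radius $2$, and hence by $C^{2d}(17/h)^d$ balls of radius $h/4$. If $x+G(x)$ and $y+G(y)$ lie in the same small ball, then
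\[
\norm{x-y}_2^2+\norm{G(x)-G(y)}_2^2\le\norm{x-y+G(x)-G(y)}_2^2\le h^2/4 .
\]
So the pairs $(x,G(x))$ belonging to one small ball lie in a translate of $\frac h2(B_2\times B_2)$. This is covered by $C^{2d}$ translates of $\frac h2(B\times B^\circ)$, each of which contains at most one pair coming from an $h$-separated set.
\end{proof}

Collect the losses, and their tangent planes at $y$, into vectors in $\R^n$:
\[
f(x)=\big(f_i(x)\big)_i,\qquad T_y(x)=\big(f_i(y)+\inner{g_i(y),x-y}\big)_i .
\]

\begin{lemma}\label{lem:tangent}
For all $x,y\in B$, we have $\norm{f(x)-T_y(x)}_2\le\sqrt{2n}\,\rho(x,y)^{3/2}$.
\end{lemma}

\begin{proof}
Let $e=f(x)-T_y(x)$ and $h=\rho(x,y)$. The subgradient inequalities at $y$ and at $x$ give
\[
0\le e_i\le\inner{g_i(x)-g_i(y),x-y}.
\]
Thus $\norm{e}_\infty\le2h$ and $\norm{e}_1\le n\inner{G(x)-G(y),x-y}\le nh^2$. Now use $\norm{e}_2^2\le\norm{e}_1\norm{e}_\infty$.
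\end{proof}

The next lemma is the reduction step. We use $r=d$ for losses and $r=d-1$ for seminorms.

\begin{lemma}\label{lem:color}
Suppose that $n\ge4/c_0$ and $f(0)=0$. Let $X\subseteq B$, $A\ge1$ and $r\in\{d-1,d\}$ with $r\ge1$. Suppose that, for all $0<h\le1$, every $h$-separated subset of $(X,\rho)$ has at most $(A/h)^r$ points. Then every subspace of $\R^n$ of codimension at most $2$ contains a vector $s\in[-1,1]^n$ with at least $n/4$ entries equal to $-1$ and
\[
\sup_{x\in X}|\inner{s,f(x)}|\le CA^{3/2}\sqrt d\;n^{\frac12-\frac3{2r}}.
\]
\end{lemma}

\begin{proof}
Let $J=\lceil2\log_2n\rceil$. For $0\le j\le J$, let $X_j$ be a maximal $2^{-j}$-separated subset of $(X,\rho)$. For $j\ge1$, give each $y\in X_j$ a parent $y'\in X_{j-1}$ with $\rho(y,y')\le2^{1-j}$, and let $E_{j,y}$ be the linear span of the values of the affine map $T_y-T_{y'}$. For $j=0$ use $T_y$ itself. Each $E_{j,y}$ has dimension at most $d+1$, so its unit sphere has a $\frac12$-net of size at most $5^{d+1}$. Let $V_j$ be the union of these nets over $y\in X_j$. Since $d+1\le3r$,
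\[
|V_j|\le(125A\,2^j)^r .
\]
Define $\kappa\in\R$ by $(125A\,2^\kappa)^r=c_0n/8$, and give the vectors of $V_j$ the parameter $\lambda_j=8\sqrt{r(j-\kappa)_+}$. Then
\[
\sum_j|V_j|e^{-\lambda_j^2/16}\le\frac{c_0n}8\sum_j2^{-r|j-\kappa|}\le\frac{c_0n}2 .
\]
This leaves room for two more vectors with parameter $0$, which enforce membership in the given subspace. Let $s$ be the vector from Lemma~\ref{lem:LM}. After replacing $s$ by $-s$ if necessary, at least $n/4$ entries equal $-1$. By the choice of the nets,
\begin{equation}\label{eq:subspace}
|\inner{s,v}|\le2C_0\lambda_j\norm{v}_2\qquad\text{for all }y\in X_j\text{ and }v\in E_{j,y}.
\end{equation}

Fix $x\in X$. Choose $y_J\in X_J$ with $\rho(x,y_J)\le2^{-J}$, and let $y_{J-1},\dots,y_0$ be its ancestors. Then $\rho(x,y_j)\le2^{1-j}$ for all $j$. Put $v_0=T_{y_0}(x)$ and $v_j=T_{y_j}(x)-T_{y_{j-1}}(x)$, so that $v_j\in E_{j,y_j}$. The entries of $v_0$ are at most $3$ in absolute value. Together with Lemma~\ref{lem:tangent}, this gives
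\[
\norm{v_j}_2\le16\sqrt n\,2^{-3j/2}\quad(0\le j\le J),\qquad
\Big\|f(x)-\sum_jv_j\Big\|_2\le4n^{-5/2}.
\]
By \eqref{eq:subspace}, the levels $j\le\kappa$ contribute nothing, and
\[
|\inner{s,f(x)}|\le4n^{-2}+C\sqrt{rn}\sum_{j>\kappa}2^{-3j/2}\sqrt{j-\kappa}
\le4n^{-2}+C\sqrt{rn}\,2^{-3\kappa/2}.
\]
Finally, $2^{-\kappa}\le(1000A/c_0)\,n^{-1/r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $w=u$. Suppose that $w$ has $m\ge8/c_0$ nonzero entries. The set $I=\{i:0<w_i\le2/m\}$ has at least $m/2$ elements, and for $i\in I$ the function $\frac m2w_i(f_i-f_i(0))$ is a loss. Apply Lemma~\ref{lem:color} to these losses with $X=B$, $r=d$, $A=C_1$, and the subspace defined by
\[
\sum_{i\in I}s_iw_i=0,\qquad\sum_{i\in I}s_iw_if_i(0)=0.
\]
Replace $w_i$ by $(1+s_i)w_i$ for $i\in I$. The result is a probability vector with at most $7m/8$ nonzero entries, and $F_w$ has changed by at most $C\sqrt d\,m^{-\frac{d+3}{2d}}$ on $B$.

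Repeat until at most $m_0$ entries remain, where $m_0\ge8/c_0$. Read backwards from the last step, the error bounds decrease by a factor of at least $(8/7)^{1/2}$ each time. Their sum is therefore at most $C\sqrt d\,m_0^{-\frac{d+3}{2d}}$, which is at most $\eps$ when $m_0$ is a large absolute multiple of $d\,\eps^{-\frac{2d}{d+3}}$.

For the algorithm, take $X$ in each step to be an $m^{-2}$-net of $B$ in the norm, of size $m^{O(d)}$. The change in $F_w$ is $1$-Lipschitz, so this adds only $m^{-2}\le m^{-\frac{d+3}{2d}}$ to the error. The sets $X_j$ are found greedily, and Lemma~\ref{lem:LM} is applied to $m^{O(d)}$ vectors.
\end{proof}

\paragraph{Multiplicative Error.}
For a sum of seminorms we measure distances in the sum itself.

\begin{proof}[Proof of Theorem~\ref{thm:norms}]
Absorb the current weights into the seminorms, and let $\nu=\nu_1+\dots+\nu_m$. By passing to a quotient we may assume that $\nu$ is a norm. (The claimed bound increases with $d$, and in dimension one a single term suffices.) Let $B$ be the unit ball of $\nu$ and $X$ its unit sphere.

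Take an Auerbach basis $e_1,\dots,e_d$, so that $\nu(e_j)=1$ and every coordinate of $x$ in this basis is at most $\nu(x)$ in absolute value. Then $\nu_i\le\sigma_i\nu$ with $\sigma_i=\sum_j\nu_i(e_j)$, and $\sum_i\sigma_i=d$. Hence $I=\{i:\sigma_i\le2d/m\}$ has at least $m/2$ elements, and $\frac m{2d}\nu_i$ is a loss for $i\in I$. Choose the subgradients of these losses to be constant on open rays from the origin.

Let $Y\subseteq X$ be $h$-separated in $\rho$. There are at least $1/h$ numbers $t\in[\frac12,1]$ spaced $h/2$ apart, and the points $ty$ with $y\in Y$ are $h/3$-separated. Lemma~\ref{lem:packing} gives
\[
|Y|\le h(3C_1/h)^d\le(9C_1^2/h)^{d-1}.
\]
So Lemma~\ref{lem:color} applies with $r=d-1$. Multiplying $\nu_i$ by $1+s_i$ for $i\in I$ removes at least $m/8$ terms, with relative error at most $Cd^{3/2}m^{-\frac{d+2}{2(d-1)}}$. Iterate as before. Stopping at $Cd^3\eps^{-\frac{2(d-1)}{d+2}}$ terms makes the relative errors sum to at most $\eps/2$, so their combined effect is a factor $1\pm\eps$.
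\end{proof}

\section{Convex Loss Sketch in a One-Pass Stream}

\subsection{Insertions Only}

\begin{theorem}\label{thm:insert}
In an insertion-only stream, the convex loss sketch problem can be solved deterministically with $\tilde O(\eps^{-\frac{2d}{d+3}})$ bits.
\end{theorem}

\begin{proof}
We use merge-and-reduce, as in~\cite{LLW23}. For each $j$, keep at most one coreset representing a block of $2^j$ updates. When two blocks have the same length, average their coresets and apply Theorem~\ref{thm:main} with error $\eps/(2\log_2(2L))$. An update takes part in at most $\log_2L$ merges. Since $|f_i|\le1$, rounding the weights to $O(\log(L/\eps))$ bits adds at most $\eps/2$ in total.
\end{proof}

\subsection{Deletions: Upper Bound}

Let $\mathcal G_j=2^{-j}\Z^d\cap B$, and let $I_jf$ be the piecewise multilinear interpolant of $f$ on this grid. For $j\ge1$, let $\delta_j(f)$ be the vector of values of $I_{j-1}f-f$ on $\mathcal G_j$. It is linear in $f$, and its interpolant is $I_{j-1}f-I_jf$.

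\begin{lemma}\label{lem:grid}
For a loss $f$ and $h=2^{-j}$, we have $\norm{\delta_j(f)}_\infty\le h$ and $\norm{\delta_j(f)}_2^2=O(h^{3-d})$.
\end{lemma}

\begin{proof}
The entry at $z$ is the average of $\frac12(f(z+v)+f(z-v)-2f(z))$ over the vectors $v$ with $v_i=\pm h$ when $z_i/h$ is odd and $v_i=0$ otherwise. So it lies in $[0,h]$. For a fixed nonzero $v\in\{0,\pm h\}^d$, the grid splits into $O(h^{1-d})$ progressions with step $v$. Along each of them the second differences are nonnegative and telescope to at most $2h$. Thus $\norm{\delta_j(f)}_1=O(h^{2-d})$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:delub}
With insertions and deletions, the convex loss sketch problem can be solved with $\tilde O(\eps^{-\beta_d})$ bits.
\end{theorem}

\begin{proof}
Fix a large $m$, and let $j_0=\lceil\frac1d\log_2m\rceil$ and $J=\lceil2\log_2m\rceil$. We maintain $\norm{u}_1$, the values of $F_u$ on $\mathcal G_{j_0}$, a CountSketch of $\delta_j(F_u)$ for each $j_0<j\le J$, and $m$ independent $\ell_1$-samplers. The contribution of each loss is rounded, always in the same way, to a sufficiently small inverse power of $m$. This takes $\tilde O(m)$ bits.

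Let $F=F_u/\norm{u}_1$, and let $\tilde F$ be the average of the sampled losses. We estimate each residual $\delta_j(F-\tilde F)$, writing $h=2^{-j}$. By Lemma~\ref{lem:grid} and Hoeffding's inequality, the estimate $0$ has entrywise error $\tilde O(h/\sqrt m)$. By the same lemma, the expected squared Euclidean norm of the residual is $O(h^{3-d}/m)$. We can form the CountSketch of the residual by linearity, and its seed is independent of the sample. This gives a second estimate, with entrywise error $\tilde O(h^{(3-d)/2}/m)$. By Markov's inequality and a union bound over the $O(\log m)$ levels, all these bounds hold together with probability $0.9$.

If $d\le3$, use the second estimate at every level. As $h\le m^{-1/d}$, its error is $\tilde O(m^{-\frac12-\frac3{2d}})$. If $d\ge4$, use the second estimate for $h\ge m^{-1/(d-1)}$ and the first otherwise. The error is then $\tilde O(m^{-\frac12-\frac1{d-1}})$. In both cases we know every $\delta_j(F)$ up to $\tilde O(m^{-1/\beta_d})$.

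Interpolation does not increase the maximum norm, so we know $I_JF$ up to $\tilde O(m^{-1/\beta_d})$ on all of $B$. Finally, $|F-I_JF|\le m^{-2}\le m^{-1/\beta_d}$.
\end{proof}

\subsection{Deletions: Lower Bound}

Let $d\ge2$. We use the losses \eqref{eq:hinge} and put $m=k^{d-1}$, so that $N=\Theta(km)$. Let
\[
\tau(t)=(1-|t|)_+,\qquad\psi=(-\Delta)^d\tau,\qquad\text{where }\Delta\phi(t)=\phi(t+1)-2\phi(t)+\phi(t-1).
\]
Draw the query $x$ uniformly from $[0,1]^{d-1}\times[0,\frac1{4d}]$. Let $\tau_x,\psi_x\in\R^P$ have entries $\tau(t_p(x))$ and $\psi(t_p(x))$. Both have bounded entries and are supported on
\[
U_x=\{p\in P:|t_p(x)|<d+1\}.
\]
Note that $|U_x|=O(m)$, and that $\Pr[p\in U_x]=O(1/k)$ for each $p$.

\begin{lemma}\label{lem:witness}
For every $x$ in this range, $\inner{\tau_x,\psi_x}\ge m/2$. For every $z\in\R^P$, $\E_x\inner{\psi_x,z}^2=O(\norm{z}_2^2/k)$.
\end{lemma}

\begin{proof}
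Fix $a$. As a function of $b$, the vector $\tau_x$ takes two consecutive values $s$ and $1-s$ and is otherwise zero. The contribution of $a$ to the inner product is therefore
\[
\binom{2d}d\big(s^2+(1-s)^2\big)-2\binom{2d}{d-1}s(1-s)\ge s^2+(1-s)^2\ge\frac12 .
\]
For the second claim, $|\hat\psi(\lambda)|=O(\min\{|\lambda|^{2d},|\lambda|^{-2}\})$. Hence $\sum_{j\in\Z}|\hat\psi(\lambda+j)|^2\omega(\lambda+j)=O(1)$ uniformly in $\lambda$, and Lemma~\ref{lem:fourier} applies.
\end{proof}

Independently of $x$, draw a uniformly random $m$-element subset $U_0\subseteq P$, and let $U=U_x\cup U_0$. The next lemma finds a perturbation on $U$ that a given linear sketch cannot see. Its first step is the leverage score argument of Cohen et al.~\cite{CLM15}.

\begin{lemma}\label{lem:kernel}
There is a constant $c_1=c_1(d)>0$ such that the following holds for every subspace $V\subseteq\R^P$ of dimension at most $c_1m$. With probability at least $0.99$ over $(x,U_0)$, there is a unit vector $y\perp V$, supported on $U$, with $\inner{\tau_x,y}\ge c_1\sqrt m$.
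\end{lemma}

\begin{proof}
Let $r=\dim V$, and let $v_p\in\R^r$ be the rows of a matrix whose columns form a basis of $V$. Then $y\perp V$ means $\sum_py_pv_p=0$. Let $\gamma^p\in\R^P$ be the shortest vector supported on $U_0$ with $\sum_q\gamma^p_qv_q=v_p$, and put $\ell_p=\norm{\gamma^p}_2^2$. If there is no such vector, put $\ell_p=\infty$.

Recall that the leverage scores of a matrix are the diagonal entries of the projection onto its column space, so they sum to its rank. For $p\in U_0$, the score of $v_p$ among the rows indexed by $U_0$ is $\ell_p$. For $p\notin U_0$, its score among the rows indexed by $U_0\cup\{p\}$ is $\ell_p/(1+\ell_p)$, read as $1$ if $\ell_p=\infty$. For a uniform $p\notin U_0$, this score has mean at most $r/(m+1)$ by symmetry. Therefore
\[
\E\sum_p\min\{\ell_p,1\}\le r+\frac{2Nr}{m+1}=O(kr).
\]
Call $p$ good if $\ell_p\le1$. This depends on $U_0$ but not on $x$. Define
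\[
y=\sum_{p\text{ good}}\psi_x(p)\,(e_p-\gamma^p),
\]
where $e_p$ is the standard basis vector. Then $y$ is supported on $U$ and orthogonal to $V$.

The expected number of indices in $U_x$ that are not good is $O(1/k)\cdot O(kr)=O(r)$. Applying Lemma~\ref{lem:witness} to each coordinate separately gives
\[
\E\Big\|\sum_{p\text{ good}}\psi_x(p)\gamma^p\Big\|_2^2=O(1/k)\cdot\E\sum_{p\text{ good}}\ell_p=O(r).
\]
So $\E\norm{y-\psi_x}_2^2=O(r)$. If $c_1$ is small, then $\norm{y-\psi_x}_2\le\sqrt m/4$ with probability at least $0.99$. Since $\norm{\tau_x}_2\le\sqrt m$, we then have $\inner{\tau_x,y}\ge m/4$ and $\norm{y}_2=O(\sqrt m)$. It remains to normalize $y$.
\end{proof}

The subspace $V$ will come from the algorithm through the following lemma.

\begin{lemma}\label{lem:cov}
Let $Z_1,\dots,Z_R$ be random vectors in $\{0,1\}^N$ whose average entropy is $N-s$ bits. Let $V$ be spanned by the eigenvectors of $\frac1R\sum_j\mathrm{Cov}(Z_j)$ with eigenvalue at most $1/(40N)$. Then $\dim V\le2s$.
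\end{lemma}

\begin{proof}
Let $r=\dim V$. In a basis matrix of $V$, choose a set $I$ of $r$ rows whose determinant is largest in absolute value. By Cramer's rule, $V$ has a basis $(v^i)_{i\in I}$ with entries in $[-1,1]$ such that $v^i$ agrees with $e_i$ on $I$.

Given the coordinates of $Z_j$ outside $I$, guess its $i$-th coordinate by setting $\inner{v^i,Z_j}$ equal to its mean and rounding to $\{0,1\}$. By Chebyshev's inequality the guess fails with probability at most $4\,\mathrm{Var}\inner{v^i,Z_j}$. The average of this over $j$ is at most $4\norm{v^i}_2^2/(40N)\le0.1$. The binary entropy function is concave and is less than $1/2$ on $[0,0.1]$. So the average entropy of the $Z_j$ is at most $(N-r)+r/2$.
\end{proof}

\begin{theorem}\label{thm:dellb}
Let $d\ge2$ be constant. Suppose that a one-pass algorithm handles $\mathrm{poly}(1/\eps)$ insertions and deletions of hinge losses, and then answers a single query $x$ up to error $\eps\norm{u}_1$ with probability at least $2/3$. Then it uses $\Omega(\eps^{-\frac{2(d-1)}{d+1}})$ bits.
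\end{theorem}

\begin{proof}
Take $k$ to be a small multiple of $\eps^{-2/(d+1)}$, so that $\eps k\sqrt m$ is a small constant. We may assume that $k$ is large. Suppose that the algorithm uses $S\le c_1m/200$ bits. We derive a contradiction.

\emph{The stream.} Let $D$ be the matrix with $De_{a,b}=e_{a,b-1}-2e_{a,b}+e_{a,b+1}$ for $(a,b)\in P$, and let $|D|$ be its entrywise absolute value. For every $z\in\R^P$, the entries of $Dz$ sum to zero, and
\[
F_{Dz}(x)=\frac{\inner{\tau_x,z}}{8dk}.
\]
Set $R=N^{100}$, $\Lambda=N^{40}$ and $\sigma=N^{35}$. The stream consists of blocks. Each block adds an integer vector to $u$ by unit updates in a fixed order, with the insertions first.

The initial block adds $R|D|\one$. For $j=1,\dots,R$, block $j$ adds $DZ_j$, where the $Z_j$ are independent and uniform in $\{0,1\}^P$. Let $Z=\sum_jZ_j$. Next draw $x$ and $U_0$ as above, and a standard Gaussian vector $\xi\in\R^P$. Let $\mu$ vanish outside $U$, and on $U$ let the entries of $\mu/\Lambda$ be independent with density $\cos^2(\pi t/2)$ on $[-1,1]$. Put
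\[
W=Z+\sigma\xi,\qquad Y=\lfloor\mu-W\rfloor,\qquad u^0=|D|(\Lambda\one_U+2N\sigma\one).
\]
The last block adds $DY+u^0-R|D|\one$, so the final vector is $u=u^0+D(Z+Y)$.

With probability $1-o(1)$ we have $\norm{\xi}_\infty\le N$, and then $\norm{Z+Y-\mu}_\infty\le2N\sigma$. In that case $u\ge0$ throughout, the stream has length $\mathrm{poly}(N)$, and at the end $\norm{u}_1=\norm{u^0}_1=O(\Lambda m)$. Subtract $F_{u^0}(x)$ from the algorithm's answer and multiply by $8dk$. With probability $2/3-o(1)$, this estimates $\inner{\tau_x,\mu}$ up to an error
\[
\eta=O(\eps k\Lambda m+N\sigma m)<c_1\Lambda\sqrt m/40,
\]
where the inequality holds by the choice of $k$. Fix the algorithm's random bits so that this success probability is retained. On invalid streams its output may be defined arbitrarily.

\emph{Conditioning on the memory.} Let $M_j$ be the state after block $j$, with $M_0$ the state after the initial block, and let $M=(M_0,\dots,M_R)$. Given $M$, the $Z_j$ are independent, and $Z_j$ is uniform on the set $A_j$ of inputs that lead from $M_{j-1}$ to $M_j$. Moreover,
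\[
\E\big[N-\log_2|A_j|\big]=H(M_j\mid M_{j-1})\le S .
\]
Let $V$ be the subspace of Lemma~\ref{lem:cov} for these conditional distributions. Then $\E\dim V\le2S$, so $\dim V\le c_1m$ with probability at least $0.99$. The pair $(x,U_0)$ is independent of $M$. Hence the vector $y$ of Lemma~\ref{lem:kernel} exists with probability at least $0.98$. Fix such a triple $(M,x,U_0)$ and let $\bar y=\Lambda y/20$. Now $\mu$ and $W$ are independent, the estimate is a function of $\mu-W$, and $\inner{\tau_x,\bar y}>2\eta$.

\emph{Translating by $\bar y$.} The square root of the density $\cos^2(\pi t/2)$ has a derivative of $L_2$-norm $\pi/2$. Total variation distance is at most the $L_2$-distance between the square roots of the densities, and the square of the latter is subadditive over products. Thus
\[
d_{TV}(\mu,\mu+\bar y)\le\frac\pi2\cdot\frac{\norm{\bar y}_2}\Lambda<0.08 .
\]
Let $W'$ be a Gaussian vector with the same conditional mean and covariance as $W$. For any Borel set $\mathcal B$, the function $z\mapsto\Pr[z+\sigma\xi\in\mathcal B]$ has third derivative $O(\sigma^{-3})$ in every unit direction. Replace the $Z_j$, one at a time, by Gaussian vectors with the same first two moments. By Taylor's theorem each replacement changes the probability of $\mathcal B$ by $O(N^{3/2}\sigma^{-3})$. Hence
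\[
d_{TV}(W,W')=O(RN^{3/2}\sigma^{-3})=o(1).
\]
Since $\bar y\perp V$, it lies in the span of eigenvectors of $\mathrm{Cov}(W')$ with eigenvalues at least $R/(40N)$. So $d_{TV}(W',W'+\bar y)\le\norm{\bar y}_2\sqrt{40N/R}=o(1)$. Altogether, $(\mu,W)$ and $(\mu+\bar y,W+\bar y)$ are within $0.1$ in total variation.

Let $\mathcal E$ be the set of pairs $(\mu,W)$ for which the estimate has error at most $\eta$. Translation by $(\bar y,\bar y)$ leaves the estimate unchanged and moves its target by more than $2\eta$. So $\mathcal E$ is disjoint from its translate, and $2\Pr[\mathcal E]-0.1\le1$. The overall success probability is thus at most $0.55+0.02<2/3-o(1)$, a contradiction. Hence $S=\Omega(m)=\Omega(\eps^{-\frac{2(d-1)}{d+1}})$.
\end{proof}

Theorems~\ref{thm:lb}, \ref{thm:insert}, \ref{thm:delub} and~\ref{thm:dellb} together prove Theorem~\ref{thm:stream}.

\section{Point Estimation for SVMs}

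In the SVM point query problem the regularizer is known exactly and the two labels can be handled separately~\cite{ABL20,LLW23}. What remains is to estimate, up to additive error $\eps$, the average of $(\theta_0-\inner{\theta,q})_+$ over the data points $q\in\R^d$. Here $q$ and $(\theta,\theta_0)$ have norm $O(1)$.

\paragraph{Upper Bound.}
Round the points to a grid of spacing $\Theta(\eps)$, so that there are $\mathrm{poly}(1/\eps)$ possible losses. The objective is positively homogeneous in $(\theta,\theta_0)$, so it suffices to answer queries on the $2(d+1)$ facets of $[-1,1]^{d+1}$. After scaling by a constant, each facet gives a convex loss sketch problem in $d$ variables. Apply Theorem~\ref{thm:delub} to each, taking the median of a constant number of copies.

\paragraph{Lower Bound.}
For the losses \eqref{eq:hinge}, $8d\,f_{a,b}(x)=(\theta_0-\inner{\theta,q})_+$ with $q=(a,b)/k$, $\theta=(x',1)$ and $\theta_0=4dx_d$. Hence Theorems~\ref{thm:lb} and~\ref{thm:dellb} apply to SVMs.

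They also apply to the $\ell_1$-subspace sketch problem, which asks for $(1\pm\eps)\norm{Av}_1$. Give $A$ the rows $(-q,1)$, take $v=(\theta,\theta_0)$, and use $t_+=(|t|+t)/2$. The sum of the rows can be kept exactly in $O(\log(1/\eps))$ bits. Since the rows and queries are bounded, relative error $\eps$ in $\norm{Av}_1$ gives additive error $O(\eps)$ in the average.

\begin{theorem}
For every constant $d$, answering all $d$-dimensional SVM point queries in a stream with deletions takes $\tilde\Theta(\eps^{-\beta_d})$ bits. For every constant $d\ge3$, an $\ell_1$-subspace sketch for matrices with $d$ columns needs $\Omega(\eps^{-\frac{2(d-2)}d})$ bits if rows can be inserted and deleted.
\end{theorem}

The last exponent exceeds the insertion-only exponent $\frac{2(d-1)}{d+2}$ of~\cite{LLW23} exactly when $d\ge5$. Our algorithm for deletions has additive error, and we leave open whether this lower bound can be matched with multiplicative error.

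\end{document}
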